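\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^{\alpha/2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Liouville theorem \\ for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<\alpha<2$, $0\le\gamma\le1$ and $\gamma<\alpha$. Chen, D'Ambrosio and Li showed that only constants satisfy
$$
\fl u=0 \ \mbox{ in } \R^n, \qquad \liminf_{|x|\to\infty}\frac{u(x)}{|x|^\gamma}\ge0 .
$$

We give an elementary proof of this theorem, and of the stronger fact that entire $\alpha$-harmonic functions are affine.

We let a second derivative of $u$ evolve under the classical heat flow. At each point the result is a function of time which tends to zero and can have neither a positive maximum nor a negative minimum. No Fourier transform, Poisson kernel or regularity theory is needed.
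\end{abstract}

\section{Introduction}

In its one-sided form, the classical theorem of Liouville reads:

{\em A harmonic function on $\R^n$ which has a lower bound is a constant.}

Its counterpart for the fractional Laplacian can be found in Bogdan, Kulczycki and Nowak \cite{BKN}, and with another proof in Zhuo, Chen, Cui and Yuan \cite{ZCCY}.

\begin{pro}
For $0<\alpha<2$ and $n\ge2$, the only nonnegative solutions of $\fl u=0$ in $\R^n$ are the constants.
\end{pro}

For harmonic functions, the lower bound can be relaxed to $\liminf_{|x|\to\infty}u(x)/|x|\ge0$; see \cite{ABR}. Mitidieri conjectured a fractional analogue, and Chen, D'Ambrosio and Li \cite{CDL} established it. The aim of this note is to simplify the proof.

We first recall the definitions. For $n\ge1$, $0<\alpha<2$ and $\psi\in C_0^\infty(\R^n)$,
\begin{equation}\label{def}
\fl\psi(x)=C_{n,\alpha}\lim_{\epsilon\to0}\int_{|z|>\epsilon}\frac{\psi(x)-\psi(x+z)}{|z|^{n+\alpha}}\,dz,
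\end{equation}
where $C_{n,\alpha}>0$. Put
$$
\omega(x)=(1+|x|)^{-n-\alpha},\qquad
L_\alpha=\Big\{u:\R^n\to\R \;\Big|\; \|u\|:=\int_{\R^n}|u|\,\omega\,dx<\infty\Big\}.
$$
A function $u\in L_\alpha$ is called {\em $\alpha$-harmonic} if
\begin{equation}\label{weak}
\int_{\R^n}u\,\fl\psi\,dx=0\qquad\mbox{for all }\psi\in C_0^\infty(\R^n).
\end{equation}
Functions which agree almost everywhere are identified.

The main theorem of \cite{CDL} is the following.

\begin{theorem}\label{main}
Let $0<\alpha<2$, $0\le\gamma\le1$ and $\gamma<\alpha$. If $u\in L_\alpha$ is $\alpha$-harmonic and
\begin{equation}\label{growth}
\liminf_{|x|\to\infty}\frac{u(x)}{|x|^\gamma}\ge0,
\end{equation}
then $u$ is constant.
\end{theorem}

As in \cite{CDL}, it can be read off from a classification, obtained there and independently by Fall \cite{Fa}.

\begin{theorem}\label{affine}
For $0<\alpha<2$, every $\alpha$-harmonic function $u\in L_\alpha$ is affine. When $\alpha\le1$, it is constant.
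\end{theorem}

The earlier proofs follow two routes. The first proof of Theorem \ref{main} in \cite{CDL}, and the proof in \cite{Fa}, represent $u$ by the fractional Poisson kernel of a ball. Most of their work lies in justifying that representation.

The shortest proof known to us is the second one in \cite{CDL}, which uses the Fourier transform and was generalized in \cite{FW,GK}. It requires the symbol of the operator, the extension of (\ref{weak}) to Schwartz test functions, the Fourier transform of tempered distributions, and the structure theorem for distributions supported at a point. (The extension is used without proof in \cite{CDL}; the estimate behind it is \cite[Lemma 2.1]{FW}.) The outcome is a polynomial, whose degree is then lowered by a growth argument.

Our proof needs none of these tools. Starting from (\ref{def}) and (\ref{weak}), it shows directly that the second derivatives vanish. It uses Fubini's theorem, the fact that a convolution of Gaussians is a Gaussian, and a sign check at the maximum point of a function of one variable.

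Several ingredients are borrowed. The expression of $\fl$ through the heat kernel is Bochner's subordination formula \cite{Bo}; see also \cite{ST}. Letting derivatives fall on a widely dilated kernel is the mechanism of the Cauchy estimates, used for this problem in \cite{Fa}. Under pointwise growth restrictions, Ros-Oton and Serra \cite{RS} and K\"uhn \cite{Ku} proved Liouville theorems with the semigroup generated by the nonlocal operator itself. For bounded solutions, subordination is studied in \cite{BS}, and a maximum principle in the space variable is used in \cite{ADEJ}. What we have not seen elsewhere is the use of the maximum principle in the {\em time} variable of the classical heat flow. Its advantage is that decay in time holds for every $u\in L_\alpha$, although $u$ need not decay, or even be bounded, in space.

Section \ref{s2} deduces Theorem \ref{main} from Theorem \ref{affine}, which is proved in Section \ref{s3}. To keep the note self-contained, we verify Bochner's formula in Section \ref{s4}.

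\section{Proof of Theorem \ref{main}}\label{s2}

By Theorem \ref{affine}, $u(x)=a+p\cdot x$ almost everywhere. Suppose that $p\ne0$. For almost every $x$ in the open cone $\{p\cdot x<-|p||x|/2\}$ with $|x|$ large, we have
$$
u(x)\le-\frac{|p|}{4}\,|x|\le-\frac{|p|}{4}\,|x|^\gamma,
$$
because $\gamma\le1$. This contradicts (\ref{growth}). Hence $p=0$ and $u$ is constant. \hfill$\Box$

\section{Proof of Theorem \ref{affine} and remarks}\label{s3}

Let
$$
G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}\quad(t>0),\qquad d\mu(\tau)=\frac{d\tau}{\tau^{1+\alpha/2}}\quad(\tau>0),
$$
and set $G_0*f=f$. Recall that $G_t$ has integral $1$ and that $G_t*G_\tau=G_{t+\tau}$. Bochner's formula takes the following form.

\begin{lem}\label{boch}
There is $c=c(n,\alpha)>0$ such that, for every $\psi\in C_0^\infty(\R^n)$,
$$
\fl\psi=c\int_0^\infty(\psi-G_\tau*\psi)\,d\mu(\tau),\qquad
\int_0^\infty|\psi-G_\tau*\psi|\,d\mu(\tau)\le C_\psi\,\omega .
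$$
\end{lem}

Since $1+|y|\le(1+|x|)(1+|x-y|)$, we also have, for $u\in L_\alpha$,
\begin{equation}\label{conv}
(|u|*\omega)(x)\le\|u\|\,(1+|x|)^{n+\alpha}.
\end{equation}
Test functions, Gaussians and their derivatives decay faster than any power. So by (\ref{conv}), their iterated convolutions with $u$ converge absolutely and may be taken in any order.

\medskip

\noindent{\sl Strategy.} After mollifying $u$, we follow the heat flow $h(t)$ of a second derivative at a fixed point. Lemma \ref{boch} turns the equation into the statement that $h(t)$ is a weighted average of the later values of $h$. As $h(t)\to0$ for $t\to\infty$, this forces $h(0)=0$.

\medskip

\noindent{\bf Proof.} Fix $\phi\in C_0^\infty(\R^n)$, indices $i,j$ and a point $x\in\R^n$. Put
$$
\psi=\partial_i\partial_j\phi,\qquad w=u*\psi=\partial_i\partial_j(u*\phi),\qquad h(t)=(G_t*w)(x).
$$
The function $w$ is continuous, and it has polynomial growth by (\ref{conv}). Hence $h(t)=\int G_1(y)\,w(x-\sqrt t\,y)\,dy$ is continuous on $[0,\infty)$, and $h(0)=w(x)$.

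\medskip

{\em Step 1.} We claim that
\begin{equation}\label{key}
\int_0^\infty\big(h(t)-h(t+\tau)\big)\,d\mu(\tau)=0\qquad\mbox{for all }t\ge0 .
\end{equation}
Indeed, (\ref{weak}) with the test functions $\psi(y-\cdot)$, $y\in\R^n$, gives $u*\fl\psi\equiv0$. Convolving with $G_t$ and using Lemma \ref{boch}, we get
$$
0=\int_0^\infty\big(G_t*u*(\psi-G_\tau*\psi)\big)(x)\,d\mu(\tau).
$$
Fubini's theorem applies, since the same multiple integral with absolute values is at most $C_\psi\,(G_t*|u|*\omega)(x)$, which is finite by (\ref{conv}). The integrand equals $h(t)-h(t+\tau)$, and (\ref{key}) follows.

\medskip

{\em Step 2.} We claim that $h(t)\to0$ as $t\to\infty$. Since $|\partial_i\partial_jG_1|\le C\omega$, scaling gives, for $t\ge1$,
$$
|\partial_i\partial_jG_t(y)|\le C\,t^{-1-n/2}\,\omega(y/\sqrt t)\le C\,t^{\alpha/2-1}\,\omega(y).
$$
Moving the derivatives from $\phi$ to $G_t$, we obtain
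$$
|h(t)|=\big|(\phi*u*\partial_i\partial_jG_t)(x)\big|\le C\,t^{\alpha/2-1}\,(|\phi|*|u|*\omega)(x).
$$
The last factor is finite by (\ref{conv}), and $\alpha<2$. This proves the claim.

\medskip

{\em Step 3.} Suppose that $h(0)>0$. By Step 2, $h$ attains a positive maximum at some $t\ge0$. For this $t$, the integrand in (\ref{key}) is nonnegative for all $\tau$ and positive for large $\tau$, a contradiction. The same argument applied to $-h$ excludes $h(0)<0$. Thus $w(x)=h(0)=0$.

Since $i$, $j$ and $x$ were arbitrary, $u*\phi$ is affine for every $\phi\in C_0^\infty(\R^n)$. So $u$ is a limit in $L^1_{loc}$ of affine functions. These form a finite-dimensional space, hence $u(x)=a+p\cdot x$. Finally, if $\alpha\le1$ and $p\ne0$, then $\int|p\cdot x|\,\omega(x)\,dx=\infty$ by polar coordinates, and $u\notin L_\alpha$. Therefore $p=0$ when $\alpha\le1$. \hfill$\Box$

\begin{rem}
Step 3 only requires that the positive measure $\mu$ charge every half-line $(T,\infty)$. For example, let $0<\alpha\le\beta<2$, and let $u\in L_\alpha$ solve $\fl u+(-\Delta)^{\beta/2}u=0$ in the sense of distributions, a case mentioned in \cite{CDL}. Adding the two versions of Lemma \ref{boch} gives the same lemma for this operator, with the same $\omega$ and with
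$$
c\,d\mu(\tau)=\big(c(n,\alpha)\,\tau^{-1-\alpha/2}+c(n,\beta)\,\tau^{-1-\beta/2}\big)\,d\tau .
$$
The proof above then shows, without change, that $u$ is affine.
\end{rem}

\section{Gaussian representation}\label{s4}

\noindent{\bf Proof of Lemma \ref{boch}.} Write $\delta(x,z)=\psi(x)-\frac12\psi(x+z)-\frac12\psi(x-z)$. As $|z|^{-n-\alpha}$ and $G_\tau$ are even,
$$
\fl\psi(x)=C_{n,\alpha}\int_{\R^n}\frac{\delta(x,z)}{|z|^{n+\alpha}}\,dz,\qquad
(\psi-G_\tau*\psi)(x)=\int_{\R^n}\delta(x,z)\,G_\tau(z)\,dz .
$$
The substitution $\tau=|z|^2\sigma$ gives, for $z\ne0$,
$$
\int_0^\infty G_\tau(z)\,d\mu(\tau)=\frac{\kappa}{|z|^{n+\alpha}},\qquad
\kappa=\int_0^\infty(4\pi\sigma)^{-n/2}e^{-1/(4\sigma)}\,d\mu(\sigma)\in(0,\infty).
$$
By Fubini's theorem, both assertions follow, with $c=C_{n,\alpha}/\kappa$, once we know that
$$
D(x):=\int_{\R^n}\frac{|\delta(x,z)|}{|z|^{n+\alpha}}\,dz\le C\,\omega(x).
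$$
This is the usual estimate which gives a meaning to (\ref{weak}). The function $D$ is bounded, because $|\delta(x,z)|\le C\min\{1,|z|^2\}$. If $\psi$ is supported in $B_R(0)$ and $|x|>2R$, then $\psi(x)=0$, and $\psi(x\pm z)=0$ unless $|z|>|x|/2$. For such $x$ we therefore have $D(x)\le\|\psi\|_{L^1}(|x|/2)^{-n-\alpha}$. \hfill$\Box$

\end{document}
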